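\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\bH}{{\mathbb H}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
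\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{sit}[defn]{}

\begin{document}
\title[The range of the decomposition theorem]{The exact range of the decomposition theorem for Hochschild (co-)homology of singular spaces outside characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchweitz and Flenner proved that in characteristic zero the Hochschild complex of a morphism is the derived symmetric algebra on its shifted cotangent complex. We prove this in mixed and positive characteristic for every local complete intersection morphism of relative dimension $d$ whose non-smooth locus has dimension $e$, provided that $(d-1)!$ and $(e+1)!$ are invertible. Both factorials are optimal.

Beyond this range we determine, for each prime and each dimension, exactly which differentials of the Hochschild--Kostant--Rosenberg spectral sequence of a smooth projective variety can be nonzero. All of them occur on a single variety.
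\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

Let $\bH_{X/Y}$ be the Hochschild complex of a morphism of schemes $X\to Y$, as in \cite{BF1}, so that
$$
\HH_\bullet^{X/Y}(\cM)=\Tor^X_\bullet(\bH_{X/Y},\cM)\quad\text{and}\quad
\HH^\bullet_{X/Y}(\cM)=\Ext_X^\bullet(\bH_{X/Y},\cM)\,.
$$
The decomposition theorem of Buchweitz and Flenner \cite{BF2}, which globalizes a theorem of Quillen \cite{Qui}, gives in characteristic zero an isomorphism of algebras
\begin{equation}\tag{D}\label{D}
\bH_{X/Y}\cong\bS(\bL_{X/Y}[1])\,,
\end{equation}
where $\bL_{X/Y}$ is the cotangent complex. In \cite[Sect.~3.2]{BF2} they raise the question of how far their theorem extends to other characteristics.

In characteristic $p$, the isomorphism \eqref{D} already fails for $k[x,y]/(x,y)^2$, however large $p$ is; see \ref{nonlci}. We therefore consider local complete intersections. Our main result, Theorem \ref{main}, is that \emph{\eqref{D} holds for a local complete intersection morphism of relative dimension $d$, with non-smooth locus of dimension $e$, whenever}
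$$
(d-1)!\quad\text{\emph{and}}\quad (e+1)!\quad\text{\emph{are invertible on }}X\,.
$$
Neither factorial can be lowered; see Theorem \ref{sharp}. Over an algebraically closed field of characteristic $p$, the decomposition theorem thus holds for local complete intersections precisely up to dimension $p-2$, for reduced ones precisely up to dimension $p-1$, and for normal ones precisely up to dimension $p$.

Our second result describes what is left of \eqref{D} for smooth projective varieties of an arbitrary dimension $d$. There is always the Hochschild--Kostant--Rosenberg spectral sequence
$$
E_2^{s,t}=H^s(X,\Omega^t_X)\Longrightarrow \HH_{t-s}(X)\,,\qquad
d_r:E_r^{s,t}\to E_r^{s+r,t+r-1}\,.
$$
Theorem \ref{list} says that \emph{$d_r$ is nonzero on $E_r^{s,t}$ for some smooth projective $d$-fold in characteristic $p$ if and only if}
\begin{equation}\tag{$*$}\label{adm}
(p-1)\mid(r-1)\,,\qquad 0\le s\le d-r\,,\qquad 1\le t\le d-r\,,
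\end{equation}
\emph{and that one $d$-fold carries all these differentials at once.} In particular, the least dimension in which such a $d_r$ occurs is $r+1$.

Most earlier global results outside characteristic zero concern smooth schemes. Yekutieli \cite{Yek} proved \eqref{D} for smooth morphisms with $d!$ invertible, and Antieau and Vezzosi \cite{AV} for smooth proper varieties of dimension $p$. Antieau, Bhatt and Mathew \cite{ABM} found a smooth projective $2p$-fold with $d_p\neq0$. Mundinger \cite{Mun} showed that $d_r=0$ for $r<p$ and gave a formula for $d_p$ on varieties that lift modulo $p^2$. On the singular side, affine complete intersections are treated in \cite{GG}, and Moore \cite{Moo} shows that tangent cohomology injects into Hochschild cohomology in low degrees. For the Hodge--de Rham spectral sequence, Cheng \cite{Che} has determined which differentials occur when the dimension is unrestricted.

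We indicate the ideas. In \cite{BF2} the isomorphism \eqref{D} is the exponential of the universal Atiyah class. If only $n!$ is invertible, the exponential makes sense up to order $n$, and a single obstruction class remains. The next power of the Atiyah class, antisymmetrized in all but its last factor, shows that a contraction of this class vanishes. In our range the contraction loses no information.

For the second result we construct a family of curves $Z\to\bP^p$ with smooth total space, whose fibre class is nonzero in Hodge cohomology but zero in Hochschild homology. This produces $d_p$. We then pull the family back to a tower of projective bundles $B\to\bP^p$ of dimension $r$, on which the pullback of the class of a point is again the class of a point in $K_0(B)/p$. This turns $d_p$ into $d_r$. The use of $\alpha_p$-torsors to produce relations in Hochschild homology comes from \cite{ABM}. Their approximation of classifying stacks only controls Hodge cohomology up to the middle degree, and we use a residue computation in its place.

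Section 1 collects known facts. Section 2 proves the decomposition theorem and gives the singular counterexamples. Section 3 determines the differentials, and Section 4 applies the result to Hochschild cohomology. Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and varieties are connected. Tensor products and symmetric or exterior powers of complexes are derived.

\section{The Hochschild Complex and its Filtration}

\subsection{Powers of the universal Atiyah class}

\begin{sit}\label{model}
Let $f:X\to Y$ be a morphism of schemes and $\cP_\bullet\to\cO_X$ the standard simplicial resolution by polynomial $f^{-1}\cO_Y$-algebras. The cotangent complex $\bL=\bL_{X/Y}$ has terms $\bL_i=\cO_X\otimes_{\cP_i}\Omega^1_{\cP_i}$. The Hochschild complex $\bH=\bH_{X/Y}$ is represented by the bisimplicial augmented $\cO_X$-algebra
$$
C_{i,j}=\cO_X\otimes\cP_i^{\otimes j}\,,
$$
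with tensor products over $f^{-1}\cO_Y$ and the Hochschild faces in the direction $j$. Let $F^t$ be the $t$th power of the augmentation ideal, so that $\bH=\cO_X\oplus F^1$.

On stalks, a choice of polynomial generators identifies the row $C_{i,\bullet}$ with the symmetric algebra on the suspension of $\bL_i$. The $t$th symmetric power of this suspension has homology $\Lambda^t\bL_i$, placed in degree $t$; see \cite[I.4.3.2]{Ill}. On each row the filtration is therefore equivalent to the canonical truncation. It follows that
$$
F^t/F^{t+1}\cong\bS^t(\bL[1])\cong\Lambda^t\bL[t]\,,
$$
and that $F^t$ has cohomology only in degrees $\le -t$. The form $da_1\wedge\dots\wedge da_t$ is represented by the cycle $\sum_\pi\sgn(\pi)\,1\otimes a_{\pi(1)}\otimes\dots\otimes a_{\pi(t)}$.
\end{sit}

\begin{sit}\label{atiyah}
The map $a_0\otimes\dots\otimes a_t\mapsto a_0\,da_1\otimes\dots\otimes da_t$ vanishes on Hochschild boundaries. It defines a morphism $\bH\to\bL^{\otimes t}[t]$, the $t$th power of the universal Atiyah class. By projection we obtain
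$$
\epsilon_t:\bH\lto\Lambda^t\bL[t]\qquad\text{and}\qquad
\epsilon_t':\bH\lto(\Lambda^{t-1}\bL\otimes\bL)[t]\,.
$$
Both factor through $\bH/F^{t+1}$. Evaluating on the cycles above shows that on $F^t/F^{t+1}$ the first is multiplication by $t!$, and the second is $(t-1)!$ times the comultiplication $\Lambda^t\to\Lambda^{t-1}\otimes\Lambda^1$.
\end{sit}

\subsection{The spectral sequence of a smooth variety}

\begin{sit}\label{ss}
Let $X$ be a smooth variety of dimension $d$ over $k$, with diagonal $\Delta$. Then $\bH=L\Delta^*\Delta_*\cO_X$ and $F^t=\tau_{\le -t}\bH$. For a line bundle $\cM$ the filtration gives a spectral sequence
$$
E_2^{s,t}(\cM)=H^s(X,\Omega_X^t\otimes\cM)\Longrightarrow\HH^{X/k}_{t-s}(\cM)\,.
$$
We omit $\cM$ if it is trivial. These spectral sequences are compatible with pullback. The shuffle product gives pairings $E_r(\cM)\otimes E_r(\cM')\to E_r(\cM\otimes\cM')$ that satisfy the Leibniz rule.
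\end{sit}

The next lemma combines the Adams operations \cite[4.5]{Lod} with self-duality. The relevance of duality here was observed in \cite{AV}.

\begin{lem}\label{vanish}
There is an isomorphism $\bH^\vee\cong\bH\otimes\omega_X^{-1}[-d]$. The differential $d_r$ vanishes on $E_r^{s,t}(\cM)$ unless \eqref{adm} holds.
\end{lem}

\begin{proof}
The complex $\Delta_*\cO_X$ is perfect, with dual $\Delta_*\omega_X^{-1}[-d]$. Hence
$$
\Delta_*\bH^\vee\cong R\mathcal Hom(\Delta_*\cO_X,\Delta_*\cO_X)\cong\Delta_*(\bH\otimes\omega_X^{-1}[-d])\,,
$$
and the direct image under the first projection gives the isomorphism.

Since $\cO_X$ is a direct summand of $\bH$, so is $\omega_X[d]$, with a complement that has no cohomology in degree $-d$. Thus a nonzero differential can neither start at $t=0$ nor end at $t=d$. This gives $1\le t\le d-r$, and the inequalities for $s$ are clear. Finally, the Adams operation $\psi^l$ is an $\cO_X$-linear endomorphism of $\bH$ that acts on $\Omega_X^t$ as $l^t$. Taking for $l$ a primitive root modulo $p$ shows that $d_r=0$ unless $p-1$ divides $r-1$.
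\end{proof}

\section{The Decomposition Theorem for Local Complete Intersections}

\subsection{Statement of the results}
For a local complete intersection morphism, $\bL$ is perfect of amplitude $[-1,0]$. By the relative dimension we mean its rank. The empty set has dimension $-1$.

\begin{theorem}\label{main}
Let $n\ge1$, and let $X\to Y$ be a local complete intersection morphism of noetherian schemes, of relative dimension at most $n+1$, whose non-smooth locus $S\subseteq X$ has dimension at most $n-1$. If $n!$ is invertible on $X$, then there is an isomorphism of algebras in $D(X)$,
$$
\bS(\bL_{X/Y}[1])\cong\bH_{X/Y}\,,
$$
compatible with the filtrations. In particular, for every $\cM\in D(X)$,
$$
\HH_i^{X/Y}(\cM)\cong\bigoplus_t\Tor^X_{i-t}(\Lambda^t\bL,\cM)\,,\qquad
\HH^i_{X/Y}(\cM)\cong\prod_t\Ext_X^{i-t}(\Lambda^t\bL,\cM)\,.
$$
\end{theorem}

There is no flatness or properness assumption, and no bound on $\dim X$. Unlike the isomorphism in characteristic zero, ours involves a choice. The hypotheses are optimal already over a field.

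\begin{theorem}\label{sharp}
Let $d\ge0$ and $-1\le e\le d$. The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The complexes $\bH_{X/k}$ and $\bS(\bL_{X/k}[1])$ are isomorphic in $D(X)$ for every local complete intersection $X$ of finite type over $k$, of pure dimension $d$, whose singular locus has dimension at most $e$.
\item They are isomorphic for every connected projective such $X$.
\item $d\le p$ and $e\le p-2$.
\end{enumerate}
In particular, \eqref{D} holds for all local complete intersections of dimension $d$ over $k$ if and only if $d\le p-2$, for all reduced ones if and only if $d\le p-1$, and for all normal ones if and only if $d\le p$.
\end{theorem}

\subsection{Proof of the decomposition theorem}

\begin{lem}\label{section}
Every section $\sigma:\bL[1]\to F^1$ in $D(X)$ of the projection $F^1\to F^1/F^2$ extends to a filtered isomorphism of algebras $\bS(\bL[1])\to\bH$.
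\end{lem}

\begin{proof}
Pass to the diagonal of $C_{\bullet,\bullet}$ and represent $\sigma$ by a map $\cE\to F^1$ from a simplicial module with flat terms. This extends to a filtered map of simplicial algebras $\bS(\cE)\to\bH$. On the $t$th graded piece it is $\bS^t$ of the quasiisomorphism $\cE\to F^1/F^2$ of flat simplicial modules, hence a quasiisomorphism. On both sides the $t$th step of the filtration has cohomology only in degrees $\le-t$, so the map itself is a quasiisomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is connected, so that $\bL$ has constant rank. By \ref{atiyah}, the maps $\epsilon_t/t!$ define an isomorphism
$$
F^1/F^{n+1}\lto\bigoplus_{t=1}^n\Lambda^t\bL[t]\,.
$$
Its inverse provides a section $\bL[1]\to F^1/F^{n+1}$. The obstruction to lifting this section to $F^1$ is a class
$$
o\in\Hom_{D(X)}(\bL,F^{n+1})=H^0(X,\cR)\,,\qquad \cR:=\bL^\vee\otimes F^{n+1}\,.
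$$
By construction, the composition of $o$ with $F^{n+1}\to\bH$ is zero. In view of \ref{section} it suffices to prove that $o=0$.

Call a complex \emph{negligible} if its cohomology sheaves are supported on $S$ and lie in degrees $\le-n$. As $\dim S\le n-1$, a negligible complex has no hypercohomology in degree $0$. Since $\bL^\vee$ has amplitude $[0,1]$, the cohomology of $\cR$ lies in degrees $\le-n$. If the rank of $\bL$ is at most $n$, then $F^{n+1}$ is acyclic outside $S$. So $\cR$ is negligible and $o=0$.

Suppose that the rank is $n+1$, and consider
$$
\rho:\ \cR\lto\bL^\vee\otimes\bH\xrightarrow{1\otimes\epsilon'_{n+1}}
(\bL^\vee\otimes\Lambda^n\bL\otimes\bL)[n+1]\lto\Lambda^n\bL[n+1]\,,
$$
where the last arrow contracts the two outer factors. The first arrow annihilates $o$, so $\rho(o)=0$. Outside $S$, the morphism $\rho$ is $\pm n!$ times the shifted interior product
$$
\cT_{X/Y}\otimes\Omega^{n+1}_{X/Y}\lto\Omega^n_{X/Y}\,.
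$$
This is an isomorphism, because $\Omega^1_{X/Y}$ is there locally free of rank $n+1$. Hence the homotopy fibre of $\rho$ is supported on $S$. It is an extension of $\cR$ by $\Lambda^n\bL[n]$, both of which lie in degrees $\le-n$, so it is negligible. Therefore $\rho$ is injective on $H^0(X,\cR)$, and $o=0$.
\end{proof}

\subsection{Singular hypersurfaces that do not decompose}

\begin{prop}\label{hyper}
Let $m=pm'$ with $p\nmid m'$, and let $N\ge p$. Let $X\subset\bP^N_k$ be defined by a form $G$ of degree $m$ with
$$
G\equiv x_0^m\mod (x_{p+1},\dots,x_N)^2\,.
$$
Put $P=\{x_{p+1}=\dots=x_N=0\}\cong\bP^p$ and $W=X\cap P$. Then
$$
\dim\HH_1^{X/k}(\cO_W(m))<\dim H^{-1}(X,\bS(\bL[1])\otimes\cO_W(m))<\infty\,.
$$
\end{prop}

\begin{proof}
Let $R=k[x]/(G)$, and write $G(x')-G(x)=\sum G_i(x,x')(x_i'-x_i)$ with $G_i$ homogeneous. By \cite[Theorem 4]{Tat}, a free resolution of $R$ over $R\otimes_kR$ is obtained by adjoining exterior variables $\xi_0,\dots,\xi_N$ in homological degree $1$ and a divided power variable $\beta$ in degree $2$, with
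$$
\partial\xi_i=x_i'-x_i\,,\qquad\partial\beta=\sum G_i(x,x')\,\xi_i\,.
$$
Let $\hat X$ be the punctured cone over $X$. The inverse image of the diagonal of $X$ under the flat map $\hat X\times\hat X\to X\times X$ is $\hat X\times\mathbb G_m$, embedded by $x'=zx$. The pullback of $\bH$ to $\hat X$ is the derived restriction of its structure sheaf to the diagonal of $\hat X$. By $\mathbb G_m$-equivariant descent, $\bH$ is therefore represented by the flat complex
$$
\cO_X[z^{\pm1}]\langle\xi_0,\dots,\xi_N,\beta\rangle\,,\qquad
\partial\xi_i=wx_i\,,\quad\partial\beta=\sum G_i(x,zx)\,\xi_i\,.
$$
Here $w=z-1$, each $\xi_i$ spans a copy of $\cO_X(-1)$, and $\beta$ spans $\cO_X(-m)$. The difference quotients of $G-x_0^m$ can be chosen in the ideal generated by the $x_j,x_j'$ with $j>p$. After restriction to $W$ we then have
$$
\partial\beta=\frac{z^m-1}{z-1}\,x_0^{m-1}\xi_0=(m'w^{p-1}+\text{higher powers of }w)\,x_0^{m-1}\xi_0\,.
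$$

Consider the complex $\cK=\cO_{\bP^N}[w]\langle\xi_0,\dots,\xi_N\rangle$ with $\partial\xi_i=wx_i$. Giving $w$ and the $\xi_i$ weight one splits it into subcomplexes $\cK^t$, and $\cK^t\simeq\Omega^t_{\bP^N}[t]$ by the Euler sequence. As $w$ annihilates the cohomology sheaves, inverting $z=1+w$ does not change $\cK$ up to quasiisomorphism. Thus the increasing filtration of $\bH\otimes\cO_W$ by the degree $b$ in $\beta$ has graded pieces
$$
\bigoplus_t\Omega^t_{\bP^N}|_W(-bm)[t+2b]\,.
$$
On the other hand $dG$ vanishes on $W$, so that $\bL\otimes\cO_W\cong\Omega^1_{\bP^N}|_W\oplus\cO_W(-m)[1]$. Hence $\bS(\bL[1])\otimes\cO_W$ is the direct sum of these graded pieces. Its hypercohomology is finite dimensional in each degree.

It remains to show that, after twisting by $\cO(m)$, a nonzero class of degree $-1$ in the piece $b=0$ becomes zero in $\bH\otimes\cO_W(m)$. We claim that $\partial\beta$ is such a class. Its component of weight $p$ is $m'w^{p-1}x_0^{m-1}\xi_0$. The connecting map
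$$
H^{-1}(W,\cK^p|_W(m))\lto H^0(P,\cK^p|_P)
$$
of the sequence $0\to\cO_P\xrightarrow{x_0^m}\cO_P(m)\to\cO_W(m)\to0$ sends this component to $m'w^p$. The latter is nonzero, since all terms of $\cK^p|_P$ other than $\cO_Pw^p$ are sums of the acyclic sheaves $\cO_P(-i)$ with $1\le i\le p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Theorem \ref{main} with $n=p-1$ shows that (3) implies (1), and (1) implies (2). Assume that (3) fails. If $d\ge p+1$, then Theorem \ref{list} below, whose proof is independent of this section, gives a smooth projective $d$-fold whose spectral sequence does not degenerate. Counting dimensions, (2) fails.

Otherwise $e\ge p-1$, and $d$ is $p-1$ or $p$. Put $m=p(p+1)$ and apply \ref{hyper} to
$$
\{x_0^m=0\}\subset\bP^p\,,\qquad\text{respectively}\qquad
\{x_0^m+x_1x_{p+1}^{m-1}=0\}\subset\bP^{p+1}\,.
$$
Both hypersurfaces are singular exactly along a linear space of dimension $p-1$, so (2) fails again. The second one is integral. As the singular locus of a reduced, respectively normal, scheme has codimension at least $1$, respectively $2$, the last assertion follows too.
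\end{proof}

\begin{rem}\label{nonlci}
The complete intersection hypothesis cannot be dropped, owing to the well known behaviour of derived symmetric powers in characteristic $p$. Let $A=k[x,y]/(x,y)^2$. The homology of $\bH\otimes_Ak$ is $\Tor^A(k,k)$, on which the internal and homological degrees agree. If \eqref{D} held, the spectral sequence of the filtration would degenerate by a dimension count. The two degrees would then agree on the homology of $\bS(\bL[1]\otimes_Ak)$ as well. Since $A$ is not a complete intersection, $\bL[1]\otimes_Ak$ has a summand $k[3]$, whose internal degree would be $3$. But $\bS^p(k[3])\cong\Gamma^p(k[1])[2p]$ has homology in degree $2p+1\ne3p$.
\end{rem}

\section{The Differentials on Smooth Projective Varieties}

\subsection{Statement of the result}

\begin{theorem}\label{list}
For every $d\ge1$ there is a smooth projective variety of dimension $d$ over $k$ on which $d_r:E_r^{s,t}\to E_r^{s+r,t+r-1}$ is nonzero for all $r\ge2$ and all $s,t$ that satisfy \eqref{adm}. All other differentials vanish on every smooth variety of dimension $d$.
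\end{theorem}

The second assertion is contained in \ref{vanish}. For the first we prove a stronger property, which passes from one variety to another.

\begin{defn}\label{linked}
Let $X$ be a smooth projective variety of dimension $d$. By \ref{vanish} we have $E_r^{d,d}=H^d(X,\omega_X)$ for all $r$, and we write $\int_X$ for the trace on this group. Classes $x\in H^s(X,\Omega^t_X)$ and $y\in H^{d-s-r}(X,\Omega_X^{d-t-r+1})$ are \emph{$r$-linked} if both survive to $E_r$ and $\int_Xy\cdot d_rx\ne0$.
\end{defn}

In that case $d_rx\neq0$ in $E_r$. The key result is the following.

\begin{theorem}\label{key}
Let $r\ge2$ with $(p-1)\mid(r-1)$. There are a smooth projective variety $X$ of dimension $r+1$ and classes $\eta\in H^0(X,\Omega_X^1)$ and $\alpha\in H^1(X,\cO_X)$ such that $\eta$ and $\alpha\eta$ are $r$-linked, in either order.
\end{theorem}

\subsection{Chern characters}

\begin{sit}\label{chern}
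For a smooth variety $X$ put $\Phi^t(X)=H^0(X,F^t)$. There are products $\Phi^t\otimes\Phi^{t'}\to\Phi^{t+t'}$ and exact sequences
$$
H^{t-1}(X,\Omega_X^t)\xrightarrow{\ \delta\ }\Phi^{t+1}(X)\lto\Phi^t(X)\lto H^t(X,\Omega_X^t)\,.
$$
We call the last map the \emph{leading term}. It is multiplicative up to sign, and signs will play no role. The group $\Phi^1(X)$ is a direct summand of $\HH_0(X)$. By the construction of the spectral sequence, a global $1$-form $\eta$ survives to $E_r$ if $\delta\eta\in\Phi^2(X)$ lifts to $\Phi^r(X)$, and then $d_r\eta$ is the class of the leading term of a lift.

We use the following standard properties of the Chern character, or Dennis trace. They rest on the identification of $\HH_\bullet(X)$ with the Hochschild homology of the category of perfect complexes \cite{Kel}.
\begin{enumerate}[\quad\rm(1)]
\item The map $\ch:K_0(X)\to\HH_0(X)$ is a natural ring homomorphism. For a line bundle $\cL$, the class $1-\ch(\cL^{-1})$ lies in $\Phi^1(X)$ and has leading term $\pm c_1(\cL)$. The same holds, naturally in $A$, for $K_0(X_A)\to\HH_0(X)\otimes_kA$, where $A$ is a finite $k$-algebra.
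\item If $X$ is projective, there is a linear form $\chi:\HH_0(X)\to k$ such that $\chi(\ch\cE)$ is the Euler characteristic of $\cE$ modulo $p$.
\end{enumerate}
\end{sit}

\begin{lem}\label{point}
Let $X$ be a smooth projective variety of dimension $d$ and $x$ a closed point. Then $\ch(\cO_x)$ is the image of a generator of $\Phi^d(X)=H^d(X,\omega_X)$, and $\chi$ is injective on the image of $\Phi^d(X)$.
\end{lem}

\begin{proof}
The class $\ch(\cO_x)$ vanishes outside $x$, so it comes from $H^0_x(\bH)$. As $H^t_x(\Omega^t_X)=0$ for $t<d$, it comes from $H^0_x(F^d)$. Now use $\chi(\ch\cO_x)=1$.
\end{proof}

\subsection{A hypersurface in a quotient by $\alpha_p$}

\begin{sit}\label{U}
In this subsection and the next, $d=p+1$. Let $Q=(\bP^1)^{d+1}$, with affine coordinates $y_0,\dots,y_d$. Let $\alpha_p$ act by simultaneous translation, that is, through the vector field $\vartheta=\sum\partial/\partial y_j$. Put $\bar U=Q/\alpha_p$, and let $U$ be the complement of the image of $(\infty,\dots,\infty)$. Over $U$ the quotient map is a torsor. The variety $U$ is smooth, being covered by the charts
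$$
U_i=\{y_i\ne\infty\}\cong\mathbb A^1\times(\bP^1)^d\,,\qquad\text{with coordinates }y_i^p\text{ and }y_j-y_i\ (j\ne i)\,.
$$
The divisor $\{y_j=\infty\}$ on $Q$ descends to a divisor $D_j$ on $U$. Put $D=\sum D_j$. The functions $y_j^p$ define a finite map $\bar U\to(\bP^1)^{d+1}$. The pullback $\mathcal A$ of $\cO(1,\dots,1)$ is ample, and restricts to $\cO(pD)$ on $U$.

The cocycle $(y_j-y_i)$ defines a class $\alpha\in H^1(U,\cO_U)$, and the forms $d(y_i^p)$ on $U_i$ glue to a global $1$-form $\eta$. In $H^1(U,\Omega_U^1)$ we put
$$
u=d\alpha\qquad\text{and}\qquad h_j=c_1(\cO(D_j))\,.
$$
The same letters will denote all pullbacks of these classes. The charts show that there is an exact sequence
\begin{equation}\label{forms}
0\lto\cO_U\xrightarrow{\ \eta\ }\Omega^1_U\lto\bigoplus_j\cO(-2D_j)\,dy_j\lto\cO_U\lto0\,,
\end{equation}
in which the middle map is pullback to $Q$ and the last one is contraction with $\vartheta$.
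\end{sit}

\begin{prop}\label{V}
Let $N$ be a large multiple of $p^2$. A general member $V$ of $|\mathcal A^N|$ is a smooth projective variety of dimension $d$, contained in $U$, with the following properties.
\begin{enumerate}[\quad\rm(1)]
\item The space $H^0(V,\Omega_V^1)$ is spanned by $\eta$, and $H^1(V,\Omega^1_V)$ is spanned by $\alpha\eta,u,h_0,\dots,h_d$.
\item The canonical class of $V$ is a multiple of $D$. All intersection numbers $D_{j_1}\cdots D_{j_d}$ on $V$ are divisible by $p^2$.
\item $\int_V\alpha\eta\,u^p\ne0$ and $\int_V\alpha\eta\,h_2\cdots h_d\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Bertini's theorem $V$ is smooth, connected and contained in $U$. Its inverse image $\tilde V\subset Q$ has multidegree $(m,\dots,m)$, where $m=pN$. By \eqref{forms} and adjunction, $\omega_V=\cO_V((m-2)D)$. Since $\tilde V\to V$ has degree $p$, each intersection number in (2) is $0$ or $N$. This proves (2).

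For (1), let $\cL=\cO(\sum a_jD_j)$ with all $a_j\le0$, and denote the corresponding bundle on $Q$ by the same letter. As $\cL(-\tilde V)$ has cohomology only in degree $d+1\ge4$, we have $H^i(\tilde V,\cL)=H^i(Q,\cL)$ for $i\le2$. The descent spectral sequence $H^a(\alpha_p,H^b(\tilde V,\cL))\Rightarrow H^{a+b}(V,\cL)$, together with $H^1(\alpha_p,k)=\Hom(\alpha_p,\mathbb G_a)=k$, now shows that
\begin{itemize}
\item $H^0(V,\cO_V)=k$ and $H^1(V,\cO_V)=k\alpha$;
\item $H^0(V,\cO(-2D_j))=0$, and $\bigoplus_jH^1(V,\cO(-2D_j))$ injects into $H^1(Q,\Omega^1_Q)$;
\item $H^i(V,\cO(-mD))=0$ for $i\le2$.
\end{itemize}
By the last point and the conormal sequence, $H^i(V,\Omega^1_V)=H^i(V,\Omega^1_U|_V)$ for $i=0,1$. Now restrict \eqref{forms} to $V$. It gives $H^0(V,\Omega_V^1)=k\eta$. It also shows that the kernel of $H^1(V,\Omega_V^1)\to H^1(Q,\Omega_Q^1)$ is spanned by $\alpha\eta$ and any lift of the coboundary of $1\in H^0(V,\cO_V)$. This coboundary is the cocycle $(dy_j-dy_i)$, which lifts to $u$. Since the $h_j$ map to a basis of $H^1(Q,\Omega_Q^1)$, assertion (1) follows.

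For (3) we work in $U_0$, with $\tau=y_0^p$ and $x_j=1/(y_j-y_0)$. The intersection $\Gamma=D_1\cap\dots\cap D_d$ is the $\tau$-axis $\{x_1=\dots=x_d=0\}$. A general $V$ meets it transversally in $N$ points $\xi$. Near each of them $V$ is the graph of a power series $\tau=\phi_\xi(x_1,\dots,x_d)$. For a nonempty set $I\subseteq\{1,\dots,d\}$ put $x_I=\prod_{j\in I}x_j$ and
$$
c_I(V)=\sum_\xi\ (\text{coefficient of $x_I$ in }\phi_\xi)\,.
$$
For fixed $j$, the functions $y_j-y_i$ on the $U_i$ glue to a section of $\cO(D_j)/\cO$ with coboundary $\pm\alpha$. Hence, up to sign, $\alpha$, $u$ and $h_j$ lift to classes with support in $D_j$, given on $U_0$ by the polar parts $1/x_j$, $dx_j/x_j^2$ and $dx_j/x_j$. Use $D_1$ for $\alpha$ and $D_2,\dots,D_d$ for the other $p$ factors. The products in (3) are then supported on $V\cap\Gamma$, and their traces are sums of residues:
\begin{align*}
\int_V\alpha\eta\,u^p&=\pm\sum_\xi\Res_\xi\frac{d\phi_\xi\wedge dx_2\wedge\dots\wedge dx_d}{x_1x_2^2\cdots x_d^2}=\pm c_{\{1,\dots,d\}}(V)\,,\\
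\int_V\alpha\eta\,h_2\cdots h_d&=\pm\sum_\xi\Res_\xi\frac{d\phi_\xi\wedge dx_2\wedge\dots\wedge dx_d}{x_1x_2\cdots x_d}=\pm c_{\{1\}}(V)\,.
\end{align*}

Each $c_I$ is a regular function on the open set of all members of $|\mathcal A^N|$, smooth or not, that meet $\Gamma$ in $N$ reduced points. So it suffices to find one member on which it is nonzero. The sections of $\mathcal A^N$ are the polynomials of degree at most $m$ in each $y_j$ that are annihilated by $\vartheta$. Choose a monic polynomial $G_0(\tau)$ of degree $N$ with simple roots. As $\vartheta^p=0$, the polynomial
$$
G=G_0(\tau)\,(y_1\cdots y_d)^m+\vartheta^{p-1}\Big(y_0^{m-1}(y_1\cdots y_d)^m\prod_{j\in I}y_j^{-1}\Big)
$$
is such a section. Divide it by $(y_1\cdots y_d)^m$ and reduce modulo $(x_1^2,\dots,x_d^2)$. Then $1/y_j\equiv x_j$, and in the second summand only the term in which every derivative falls on $y_0$ remains. The local equation becomes $G_0(\tau)-\tau^{N-1}x_I$. Lagrange interpolation gives
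$$
c_I=\sum_{G_0(\tau)=0}\frac{\tau^{N-1}}{G_0'(\tau)}=1\,,
$$
as required.
\end{proof}

The following relation is the one that causes non-degeneration for $B\alpha_p$ in \cite{ABM}. We give a direct proof.

\begin{lem}\label{v}
There is a class $v\in\Phi^1(V)$ with leading term $\pm u$ such that $v^p=0$ in $\HH_0(V)$.
\end{lem}

\begin{proof}
Over $A=k[\varepsilon]/(\varepsilon^p)$ the truncated exponential $y\mapsto\exp(\varepsilon y)$ is a character of $\alpha_p$. The torsor $\tilde V\to V$ thus defines a line bundle $\cL_\varepsilon$ on $V_A$. Its transition functions are $\exp(\varepsilon(y_j-y_i))$, so its first Chern class is $\pm\varepsilon u$. Write $\ch(\cL_\varepsilon)=\sum_{i<p}v_i\varepsilon^i$. Then $v_0=1$, and $v=v_1$ has leading term $\pm u$.

On $\alpha_p$ we have $\exp((\varepsilon+\varepsilon')y)=\exp(\varepsilon y)\exp(\varepsilon'y)$. Hence $\cL_{\varepsilon+\varepsilon'}\cong\cL_\varepsilon\otimes\cL_{\varepsilon'}$ over $A\otimes A$. Comparing the coefficients of $\varepsilon\varepsilon'^{\,i}$ in the Chern characters gives $vv_i=(i+1)v_{i+1}$ for $i<p-1$, and $vv_{p-1}=0$. Therefore $v^p=(p-1)!\,vv_{p-1}=0$.
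\end{proof}

\subsection{The key construction}

\begin{sit}\label{Sigma}
Put $P=\bP^p$. We write $h=c_1(\cO_P(1))$ and $a=1-\ch\cO_P(-1)$, and again use the same letters for pullbacks.

For a morphism $f:Z\to P$ from a smooth projective variety, let $\Sigma(f)$ be the set of lines in the cotangent bundle $T^*P$ that are annihilated by $df_z^*$ for some $z\in Z$. It is a closed subset of $\bP(T^*P)$, which is a homogeneous space of dimension $2p-1$ under $\mathrm{PGL}_{p+1}$. We need these sets to obtain smooth fibre products in characteristic $p$.
\end{sit}

\begin{prop}\label{Z}
There is a smooth subvariety $Z\subset V\times P$ of dimension $p+1$ whose projection $f:Z\to P$ has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item $\dim\Sigma(f)\le p-1$.
\item A general fibre $C$ of $f$ is a smooth curve, and $\int_C\alpha\eta\ne0$.
\item After rescaling $\eta$ by a nonzero constant, $\delta\eta=a^p$ in $\Phi^2(Z)$.
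\end{enumerate}
\end{prop}

\begin{proof}
Let $l$ be a large multiple of $p$. For $2\le j\le d$ the bundle
$$
\cL_j=\cO_V(D_j+lD)\boxtimes\cO_P(1+l)
$$
is very ample, with first Chern class $h_j+h$ in Hodge cohomology. Let $Z$ be the zero scheme of a general section $G$ of the rank $p$ bundle $\cE=\bigoplus\cL_j$. It is smooth and connected of dimension $p+1$.

A nonzero covector of $P$ is annihilated at $z\in Z$ exactly if it has the form $\lambda\circ dG_z$, where $0\ne\lambda\in\cE_z^\vee$ annihilates the derivative of $G$ in the direction of $V$. The pairs $(z,[\lambda])$ with $z\in V\times P$ form a variety of dimension $3p$. For each pair, the vanishing of $G(z)$ and the condition on $\lambda$ are $p+(p+1)$ independent linear conditions on $G$. This proves (1), and shows that a general fibre of $f$ is smooth.

By Serre vanishing and duality, we may assume that the twists of $\cO$ and $\Omega^1$ on $V\times P$ by a product of between $1$ and $p+1$ factors $\cL_j^{-1}$ have cohomology only in degree $2p+1$. The Koszul complex of $G$ and the conormal sequence then give
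$$
H^i(Z,\Omega^1_Z)=H^i(V\times P,\Omega^1)\qquad\text{for }i=0,1\,.
$$
By \ref{V}(1), $H^0(Z,\Omega_Z^1)$ is spanned by $\eta$, and $H^1(Z,\Omega^1_Z)$ by $\alpha\eta$, $u$, $h$ and the $h_j$.

We pair $u^p$ and $h^p$ with these generators, using $\int_Z\zeta=\int_{V\times P}\zeta\prod_{j=2}^d(h_j+h)$. By \ref{V}(3),
$$
\int_Z\alpha\eta\,u^p=\int_V\alpha\eta\,u^p\ne0\qquad\text{and}\qquad
\int_Z\alpha\eta\,h^p=\int_V\alpha\eta\,h_2\cdots h_d\ne0\,.
$$
The second formula proves (2). All the other pairings vanish. Indeed, $u$, $h$ and the $h_j$ are closed for the de Rham differential, and $u=d\alpha$. So a monomial in them that involves $u$ is exact, and has trace zero. Moreover $h^{p+1}=0$, and $\int_Zh_jh^p=\int_Vh_jh_2\cdots h_d=0$ by \ref{V}(2). By Serre duality, $h^p$ and $u^p$ are therefore nonzero and proportional in $H^p(Z,\Omega_Z^p)$.

Consequently $a^p-cv^p$ comes from $\Phi^{p+1}(Z)$ for some $c\in k$. By \ref{v}, the class $a^p\in\HH_0(Z)$ thus lies in the image of $\Phi^{p+1}(Z)$. This class is $\ch(\cO_C)$. By adjunction on $V$ and \ref{V}(2), the degree of $\omega_C$ is divisible by $p^2$. So $\chi(\cO_C)=-\frac12\deg\omega_C$ is divisible by $p$, and \ref{point} shows that $a^p=0$ in $\HH_0(Z)$.

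It follows that the image of $a^p$ in $\Phi^2(Z)$ is $\delta(c'\eta)$ for some $c'\in k$. If $c'$ were zero, the nonzero leading term $\pm h^p$ of $a^p\in\Phi^p(Z)$ would be hit by a differential starting at some $t\ge2$, that is, by some $d_r$ with $r<p$. This contradicts \ref{vanish}, and (3) follows.
\end{proof}

\subsection{A tower of projective bundles}

\begin{prop}\label{B}
Let $r\ge2$ with $(p-1)\mid(r-1)$. There are a smooth projective variety $B$ of dimension $r$ and a surjective morphism $g:B\to P$ such that
\begin{enumerate}[\quad\rm(1)]
\item $H^0(B,\Omega^1_B)=0$;
\item $(1-[g^*\cO(-1)])^p=[\cO_b]$ in $K_0(B)/p$, for some closed point $b$;
\item $\dim\Sigma(g)\le p-1$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r=p$ take the identity of $P$. Given $g:B\to P$, we increase the dimension by $p-1$. Choose general forms $G_0,\dots,G_p$ of degree $p$ on $P$. They have no common zero. For $\xi\in P$ write $G_\xi=\sum\xi_iG_i$, and put
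$$
B'=\{(b,\xi)\in B\times P\,:\,G_\xi(g(b))=0\}\,,\qquad g'(b,\xi)=\xi\,.
$$
The map $g'$ is surjective. With $\cM=g^*\cO(1)$, the variety $B'$ is the bundle of lines in the rank $p$ bundle $\cV=\ker(\cO_B^{p+1}\to\cM^p)$. This proves (1).

For (2) we compute modulo $p$. Put $\mu=1-[\cM^{-1}]$, so that $[\cM^{-p}]=1-\mu^p$ and $\mu^{p+1}=0$. Then
$$
\sum_i(-T)^i[\Lambda^i\cV^\vee]=\frac{(1-T)^{p+1}}{1-T+T\mu^p}=(1-T)^p-T(1-T)^{p-1}\mu^p\,.
$$
This polynomial vanishes on the class $1-\nu$ of the tautological line bundle $g'^*\cO(-1)$. Hence $\nu^p=(1-\nu)\nu^{p-1}\mu^p$. Multiplying by $\mu^p$ gives $\nu^p\mu^p=0$, and so $\nu^p=\nu^{p-1}\mu^p$. By induction $\mu^p$ is the class of a fibre $\bP^{p-1}$ of $B'\to B$. Thus $\nu^p$ is the class of a point.

For (3), let $\hat\Sigma\subset T^*P$ be the union of the zero section and the cone over $\Sigma(g)$. It has dimension $p$. The differential of $g'$ fails to be surjective at $(b,\xi)$ only if $dg_b^*$ annihilates $dG_\xi$ at $x=g(b)$. In that case the annihilated line is spanned by $\sum G_i(x)\,d\xi_i$. So $\Sigma(g')$ is contained in an image of the set
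$$
\{(x,\xi)\in P\times P\,:\,G_\xi(x)=0\,,\ dG_\xi(x)\in\hat\Sigma\}\,.
$$
For fixed $(x,\xi)$, the $1$-jet of $G_\xi$ at $x$ is a surjective linear function of $(G_0,\dots,G_p)$. The displayed conditions define a subset of codimension $p+1$ in the bundle of these jets over $P\times P$. For general $G_i$ the set therefore has dimension at most $2p-(p+1)=p-1$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{key}]
Take $f:Z\to P$ from \ref{Z} and $g:B\to P$ from \ref{B}. Since $\dim\Sigma(f)+\dim\Sigma(g)<2p-1$, these two sets become disjoint after $g$ is composed with a general automorphism of $P$. This is the dimension statement of \cite[Theorem 2]{Kle}, which holds in every characteristic. The maps $f$ and $g$ are then transversal, so
$$
X=Z\times_PB
$$
is smooth and projective of pure dimension $r+1$. Let $\pi:X\to B$ be the projection.

By \ref{B}(2) and \ref{point}, the class $a^p\in\HH_0(B)$ is the image of a generator $\gamma$ of $\Phi^r(B)=H^r(B,\omega_B)$. By \ref{B}(1) the map $\Phi^2(B)\to\HH_0(B)$ is injective. So $a^p$ and $\gamma$ already agree in $\Phi^2(B)$. Pulling back this identity and \ref{Z}(3) to $X$, we get
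$$
\delta\eta=\pi^*\gamma\quad\text{in }\Phi^2(X)\,.
$$
Hence $\eta$ survives to $E_r$, and $d_r\eta$ is the class of $\pi^*\gamma\in H^r(X,\Omega_X^r)$. As $\alpha$ is a permanent cycle, $\alpha\eta$ survives to $E_r$ too, and $d_r(\alpha\eta)=\pm\alpha\,d_r\eta$.

The class $\pi^*\gamma$ is a nonzero multiple of the class of a general fibre of $\pi$, which is a general fibre $C$ of $f$. Thus $\int_X\alpha\eta\cdot d_r\eta$ and $\int_X\eta\cdot d_r(\alpha\eta)$, which agree up to sign, are nonzero multiples of $\int_C\alpha\eta\neq0$. If necessary, replace $X$ by a connected component on which they do not vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
Fix $r$ with $2\le r\le d-1$ and $(p-1)\mid(r-1)$, and let $X$ be as in \ref{key}. As in \cite{Che}, we move the differential by multiplying with elliptic curves. Let $A$ be a product of $d-r-1$ of them. Its Hodge cohomology is generated by classes pulled back from curves, so it consists of permanent cycles. Choose a nonzero class $\zeta\in H^{s'}(A,\Omega_A^{t'})$, where $0\le s',t'\le d-r-1$, and a Serre dual class $\zeta'$. On $X\times A$, the pairs $(\eta\zeta,\alpha\eta\zeta')$ and $(\alpha\eta\zeta,\eta\zeta')$ are $r$-linked. Their first members have bidegrees $(s',t'+1)$ and $(s'+1,t'+1)$. These run through all $(s,t)$ allowed by \eqref{adm}.

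It remains to combine the finitely many values of $r$. Linked classes stay linked under pullback along a morphism of smooth projective $d$-folds of degree prime to $p$, since the trace is multiplied by the degree. So it suffices to dominate two given $d$-folds $X_1,X_2$ by a third one, with both degrees prime to $p$.

After blowing up a point, $X_i$ has a very ample divisor $H_i$ with $H_i^d\equiv-1\bmod p$. Indeed, take the pullback of a large multiple of $p$ times an ample divisor, and subtract the exceptional divisor. The intersection of $d$ general members of $|\cO(H_1)\boxtimes\cO(H_2)|$ in $X_1\times X_2$ is smooth and connected. It has degree $H_2^d$ over $X_1$ and degree $H_1^d$ over $X_2$.
\end{proof}

\section{Hochschild Cohomology}

\subsection{The spectral sequence of polyvector fields}

\begin{sit}
For a smooth variety $X$ of dimension $d$ and a line bundle $\cM$, the complex $\bH^\vee\otimes\cM$ gives a spectral sequence
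$$
H^s(X,\Lambda^t\cT_X\otimes\cM)\Longrightarrow\HH^{s+t}_{X/k}(\cM)\,.
$$
By \ref{vanish} it is isomorphic to $E_r^{s,d-t}(\cM\otimes\omega_X^{-1})$. So $d_r$ vanishes in position $(s,t)$ unless
$$
(p-1)\mid(r-1)\,,\qquad0\le s\le d-r\,,\qquad r\le t\le d-1\,.
$$
For $\cM=\omega_X$ all these differentials occur, by \ref{list}. For trivial coefficients we obtain the following.
\end{sit}

\begin{cor}\label{cohom}
For every $d\ge2$ there is a smooth projective variety $X'$ of dimension $d$ such that the spectral sequence $H^s(X',\Lambda^t\cT_{X'})\Rightarrow\HH^{s+t}_{X'/k}(\cO_{X'})$ has $d_r\ne0$ in position $(s,t)$ whenever $r\ge2$ and
$$
(p-1)\mid(r-1)\,,\qquad0\le s<d-r\,,\qquad r<t\le d-1\,.
$$
\end{cor}

\begin{proof}
Let $X$ be the variety of dimension $d-1$ constructed in the proof of \ref{list}. It carries $r$-linked classes $x,y$ with $x\in H^s(X,\Omega_X^{d-t})$. Let $X'\to X$ be the projective completion of the total space of $\omega_X$, and $X_0\subset X'$ the zero section. The total space has a volume form with a double pole at infinity. Its inverse is a section $\sigma$ of $\omega_{X'}^{-1}$ that does not vanish near $X_0$.

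The class $1-\ch\cO(-X_0)\in\Phi^1(X')$ is zero outside $X_0$, so it lifts to $H^0_{X_0}(X',F^1)$. There it can be divided by $\sigma$. The leading term of the quotient is a permanent cycle $\zeta\in E_2^{1,1}(\omega_{X'})$ with $\sigma\zeta=\pm c_1(\cO(X_0))$. Now $\sigma x\in E_2^{s,d-t}(\omega_{X'}^{-1})$ and $\zeta y$ both survive to the $r$th page, and
$$
\int_{X'}\zeta y\cdot d_r(\sigma x)=\pm\int_Xy\cdot d_rx\ne0\,.
$$
Hence $d_r(\sigma x)\ne0$.
\end{proof}

\begin{rem}
For Hochschild cohomology with trivial coefficients, Corollary \ref{cohom} leaves the boundary positions $s=d-r$ and $t=r$ undecided. Nor do we have an analogue of the list \eqref{adm} for singular schemes outside the range of Theorem \ref{main}.
\end{rem}

\end{document}
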